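\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\rd}{{\rm d}}
\newcommand{\FF}{{\rm FF}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}

\title[Lines of Cartan type]{A short proof that lines on a general quartic 5-fold are of Cartan type}
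\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Li proved that the natural rank 2 distribution on the space of lines of a general quartic 5-fold has growth vector $(2,3,5)$. They deduced this from a criterion, valid on any complex 5-fold, involving the third fundamental forms of varieties of minimal rational tangents. We give short proofs of both results. The statement on quartics comes from three Lie brackets, computed in closed form on a hypersurface whose equation is linear in four of the variables, and it no longer depends on the criterion. The criterion comes from three Lie brackets on the universal family.
\end{abstract}

\maketitle

\noindent MSC2010: 58A30, 32C25, 14J70

\section{Introduction}

Let $M$ be a complex manifold of dimension 5. The curves studied in this paper are the smooth rational curves $C\subset M$ with normal bundle
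\begin{equation}\label{e.N}
N_C\cong \sO(1)\oplus\sO^{\oplus 3}.
\end{equation}
In the terminology of Hwang and Li \cite{HL}, they are the unbendable rational curves of anti-canonical degree 3. Their deformations form a 5-dimensional manifold $\sK$, on which the sections of the summand $\sO(1)$ define a distribution $\sD\subset T\sK$ of rank 2. The family $\sK$ is called \emph{bracket-generating} if $\sD$ is so. It is \emph{of Goursat type} if the growth vector of $\sD$ is $(2,3,4,5)$, and \emph{of Cartan type} if the growth vector is $(2,3,5)$.

The tangent directions of the members of $\sK$ through a point $x\in M$ trace a curve in $\BP T_xM$, the variety of minimal rational tangents (VMRT). We reprove the key result of \cite{HL}, which reads the type of $\sK$ from these curves, and its main application. They are Theorems 1.3 and 1.4 of \cite{HL}. Their detailed versions are Theorems \ref{t.test} and \ref{t.general} below.

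\begin{theorem}[Hwang--Li]\label{t.A}
Let $\sK$ be a bracket-generating family of rational curves satisfying \eqref{e.N}. Then $\sK$ is of Goursat type exactly when a general member contains a point at which the third fundamental form of the VMRT, taken at the tangent direction of that member, vanishes. Otherwise $\sK$ is of Cartan type.
\end{theorem}

\begin{theorem}[Hwang--Li]\label{t.B}
On a general quartic hypersurface in $\BP^6$, general lines satisfy \eqref{e.N} and form a family of Cartan type.
\end{theorem}

The proof of Theorem \ref{t.A} in \cite{HL} uses an induction on iterated brackets, Cartan's normal form for Goursat distributions, and the splitting types of the bundles in which the fundamental forms take their values. Theorem \ref{t.B} is then derived from it by means of a quartic with eighteen monomials and an involution. At each of the two fixed points on an invariant line, four equations of the VMRT are solved in power series to order four. A degree argument excludes zeros of the third fundamental form at the other points of the line.

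None of these steps is needed here. For Theorem \ref{t.B}, we take the quartic
$$z_0s^3+z_1s^2t+z_2st^2+z_3t^3=s^2w^2+tw^3+w^4.$$
As the variables $z_i$ occur linearly, $\sD$ has an explicit frame, and taking brackets amounts to differentiating the right-hand side with respect to $w$. The growth vector is $(2,3,5)$ because $s^2,st,t^2$ are linearly independent. Neither the VMRT nor Theorem \ref{t.A} enters this argument. For Theorem \ref{t.A}, we show that the third fundamental form at the point where a section $v\in\sD$ vanishes is represented by $[v,[v_1,v_2]]$ modulo $\partial\sD$, for a frame $v_1,v_2$ of $\sD$. This expression is linear in $v$, and both implications follow at once.

Several ingredients come from earlier work. The relation between brackets on the universal family and fundamental forms (Lemma \ref{l.osc}) is due to Hwang and Mok \cite[Propositions 1 and 2]{HM} up to order two, and is \cite[Proposition 3.16]{HL} in general. The identification of the universal family with $\BP\sD$ is \cite[Proposition 3.20]{HL}. Each is proved below in a few lines. The Levi tensor of $\partial\sD$ already appears in one implication of \cite[Theorem 5.3]{HL}, and computing with a frame on $\BP\sD$ is a standard technique for $(2,3,5)$-distributions (see \cite[Section 2]{IKTY}, and \cite{HT} for the relation to VMRT). The reduction to a single quartic by openness follows \cite{HL}, and our quartic has the same first-order part along the line as theirs. Our contribution is the choice of the remaining terms, the direct computation of $\sD$ that this choice permits, and the derivation of the whole criterion from one formula. The results of \cite{HL} on ordinary differential equations and on contact structures are separate, and we do not discuss them.

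Section \ref{s.prelim} fixes the terminology. Theorem \ref{t.A} is proved in Section \ref{s.test} and Theorem \ref{t.B} in Section \ref{s.quartic}.

\section{Preliminaries}\label{s.prelim}

All objects are holomorphic, and $\BP W$ is the space of lines in $W$. A general point of a connected manifold is a point outside some proper closed analytic subset. Angle brackets denote the module generated by given local vector fields.

\subsection{Distributions}
Let $D\subset TY$ be a subbundle of rank 2 on a connected manifold $Y$ of dimension 5. Put $\partial^0D=D$ and $\partial^{i+1}D=\partial^iD+[\partial^iD,\partial^iD]$. The generic ranks of these sheaves increase strictly until they become constant, and the distinct values form the \emph{growth vector} of $D$. If the last value is 5, then $D$ is \emph{bracket-generating}.

Given a local frame $v_1,v_2$ of $D$, we always write
$$v_3=[v_1,v_2],\qquad v_4=[v_1,v_3],\qquad v_5=[v_2,v_3].$$
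By the Leibniz rule, $\partial D=\langle v_1,v_2,v_3\rangle$ and $\partial^2D=\langle v_1,\ldots,v_5\rangle$. Call $y\in Y$ a \emph{Cartan point} if $v_1,\ldots,v_5$ are linearly independent at $y$. This does not depend on the frame.

\begin{lemma}\label{l.growth}
If $D$ has a Cartan point, then a general point is a Cartan point and the growth vector is $(2,3,5)$. If $D$ is bracket-generating and has no Cartan point, then the growth vector is $(2,3,4,5)$.
\end{lemma}

\begin{proof}
The points that are not Cartan points form the closed analytic subset $v_1\wedge\cdots\wedge v_5=0$, which gives the first claim. In the second case, the growth vector increases strictly from 2 to 5, its second entry is at most 3, and its third entry is at most 4.
\end{proof}

\subsection{Fundamental forms of projective curves}
Let a germ of a curve in $\BP W$ be parametrized by $r\mapsto[\gamma(r)]$, with $\gamma(r)\in W\setminus 0$. Its $k$-th \emph{osculating space} at $r=0$ is
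$$\Osc^k=\C\gamma(0)+\C\gamma'(0)+\cdots+\C\gamma^{(k)}(0).$$
It is unchanged by rescaling $\gamma$ or changing the parameter. The parametrization is an immersion when $\dim\Osc^1=2$. If $k\geq2$ and $\dim\Osc^{k-1}=k$, the $k$-th \emph{fundamental form} $\FF^k$ is represented by $\gamma^{(k)}(0)$ modulo $\Osc^{k-1}$. Thus $\dim\Osc^k=k+1$ if and only if the germ is immersed and $\FF^2,\ldots,\FF^k$ are all nonzero.

\section{The criterion for Goursat type and Cartan type}\label{s.test}

\begin{definition}\label{d.family}
A \emph{family} on a 5-dimensional manifold $M$ is a connected open subset $\sK$ of its Douady space whose points $y$ represent smooth rational curves $C_y$ satisfying \eqref{e.N}. Let
$$\sK\stackrel{\rho}{\longleftarrow}\sU=\{(y,x): x\in C_y\}\stackrel{\mu}{\longrightarrow}M$$
be the projections. For $\alpha=(y,x)\in\sU$, the \emph{VMRT germ} $\sC_\alpha$ is the germ at $\alpha$ of the map $\mu^{-1}(x)\to\BP T_xM$ sending $(y',x)$ to $[T_xC_{y'}]$.
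\end{definition}

Since $H^1(C_y,N_{C_y})=0$, Kodaira's theorem \cite{Ko} says that $\sK$ is smooth and that the characteristic map $T_y\sK\to H^0(C_y,N_{C_y})$ is an isomorphism. By the definition of this map,
\begin{equation}\label{e.char}
\rd\rho(\xi)(x)=\rd\mu(\xi) \bmod T_xC_y\qquad\text{for }\xi\in T_{(y,x)}\sU.
\end{equation}
The fiber $\sD_y\subset T_y\sK$ of the natural distribution is the space of sections of the unique subbundle $\sO(1)\subset N_{C_y}$.

The map $\mu$ embeds the fibers of $\rho$, and $N_{C_y}$ is generated by its sections. Hence \eqref{e.char} shows that $\mu$ is a submersion, and that $\rd\rho$ maps the line $\Ker\rd\mu$ at $(y,x)$ onto the line of sections vanishing at $x$. The latter lies in $\sD_y$. Assigning it to $x$ gives an isomorphism $C_y\cong\BP H^0(C_y,\sO(1))=\BP\sD_y$. We may therefore identify
\begin{equation}\label{e.PD}
\sU=\BP\sD,\qquad\text{with }\ \rd\rho(\Ker\rd\mu)=\C v\ \text{ at the point }[v].
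\end{equation}

Let $V$ and $F$ be local generators of $\Ker\rd\mu$ and $\Ker\rd\rho$ near $\alpha\in\sU$. Write $\ad_V=[V,\cdot\,]$ and set
$$\sT^k=\langle V,F,\ad_VF,\ldots,\ad_V^kF\rangle,$$
so that $\sT^{k+1}=\sT^k+[V,\sT^k]$. Let $\sT^k(\alpha)\subset T_\alpha\sU$ be the space of values of $\sT^k$ at $\alpha$.

\begin{lemma}\label{l.osc}
The osculating spaces of $\sC_\alpha$ satisfy $\dim\Osc^k=\dim\sT^k(\alpha)-1$.
\end{lemma}

\begin{proof}
Choose coordinates $(x_1,\ldots,x_5,r)$ centered at $\alpha$ such that the $x_i$ are pulled back from $M$ and $V=\partial_r$. The germ $\sC_\alpha$ is parametrized by $\gamma(r)=\rd\mu(F(0,r))$. Since $\ad_V$ differentiates the coefficients of a vector field with respect to $r$, we have $\gamma^{(j)}(0)=\rd\mu((\ad_V^jF)(\alpha))$. So $\rd\mu$ maps $\sT^k(\alpha)$ onto $\Osc^k$, with kernel $\C V(\alpha)$.
\end{proof}

\begin{proposition}\label{p.point}
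Let $v_1,v_2$ be a frame of $\sD$ near $y\in\sK$, and suppose that $v_1,v_2,v_3$ are independent at $y$. For every $\alpha=[c_1v_1+c_2v_2]\in\rho^{-1}(y)$, the germ $\sC_\alpha$ is immersed, it has $\FF^2\neq0$, and
\begin{equation}\label{e.key}
\FF^3=0\iff c_1v_4+c_2v_5\in\C v_1+\C v_2+\C v_3\ \text{ at }y.
\end{equation}
In particular, $y$ is a Cartan point if and only if $\FF^3\neq0$ for all $\alpha\in\rho^{-1}(y)$.
\end{proposition}

\begin{proof}
After exchanging $v_1$ and $v_2$ if necessary, we may assume $c_1\neq0$. Use the product chart $(y',c)\mapsto[v_1(y')+cv_2(y')]$ of $\BP\sD$, and regard the $v_i$ as vector fields independent of $c$. By \eqref{e.PD}, we can take
$$F=\partial_c,\qquad V=v_1+cv_2+h\,\partial_c$$
for some function $h$. Modulo $\partial_c$,
$$[V,\partial_c]\equiv-v_2,\qquad [V,v_2]\equiv v_3,\qquad [V,v_3]\equiv v_4+cv_5.$$
Consequently
\begin{equation}\label{e.T}
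\sT^1=\langle\partial_c,v_1,v_2\rangle,\qquad \sT^2=\sT^1+\langle v_3\rangle,\qquad \sT^3=\sT^2+\langle v_4+cv_5\rangle.
\end{equation}
Now apply Lemma \ref{l.osc} with $k=1,2,3$.
\end{proof}

The following detailed form of Theorem \ref{t.A} comprises Theorems 4.13 and 5.3 of \cite{HL}.

\begin{theorem}\label{t.test}
For a bracket-generating family $\sK$, the following are equivalent.
\begin{itemize}
\item[(1)] $\sK$ is of Goursat type.
\item[(2)] $[F,\sT^3]\subset\sT^3$ near a general point of $\sU$.
\item[(3)] For general $y\in\sK$, some germ $\sC_\alpha$ with $\alpha\in\rho^{-1}(y)$ has $\FF^3=0$.
\end{itemize}
If they fail, then $\sK$ is of Cartan type, and for general $y$ every germ $\sC_\alpha$ with $\alpha\in\rho^{-1}(y)$ has $\FF^3\neq0$.
\end{theorem}

\begin{proof}
By Lemma \ref{l.growth}, either $\sK$ is of Goursat type and has no Cartan point, or it is of Cartan type and its general point is a Cartan point. In both cases Proposition \ref{p.point} applies at a general $y$. This gives the equivalence of (1) and (3), and the last assertion.

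Since $\partial^2\sD$ has rank at least 4, \eqref{e.T} shows that $\sT^3$ has generic rank 5. It also gives $\sT^3+[F,\sT^3]=\langle\partial_c,v_1,\ldots,v_5\rangle$. Hence (2) holds if and only if $\partial^2\sD$ has rank 4, which is (1).
\end{proof}

\section{Lines on quartic 5-folds}\label{s.quartic}

\subsection{Statement and reduction to one quartic}

The next theorem contains Theorem 6.1 of \cite{HL}. Theorem \ref{t.B} needs only (1)--(3), and their proof uses nothing from Section \ref{s.test} except the definitions of $\sK$ and $\sD$.

\begin{theorem}\label{t.general}
Let $X\subset\BP^6$ be a general quartic. Then $X$ contains lines, and every $\ell$ in a dense Zariski open subset of its variety of lines has the following properties.
\begin{itemize}
\item[(1)] $\ell$ lies in the smooth locus of $X$.
\item[(2)] The normal bundle $N_\ell$ of $\ell$ in $X$ is $\sO(1)\oplus\sO^{\oplus3}$.
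\item[(3)] $\ell$ is a Cartan point of $\sD$.
\item[(4)] For every $x\in\ell$, the germ $\sC_{(\ell,x)}$ has $\FF^2\neq0$ and $\FF^3\neq0$.
\item[(5)] For some $P\in\ell$, the germ $\sC_{(\ell,P)}$ has $\dim\Osc^4=5$. Thus it has $\FF^4\neq0$ and spans $\BP T_PX$.
\end{itemize}
In particular, by {\rm (3)} and Lemma \ref{l.growth}, the family of lines on $X$ is of Cartan type.
\end{theorem}

Let $f$ be a quartic form on $\C^7$ vanishing on a 2-dimensional subspace $L$. Put $X=\{f=0\}$ and $\ell=\BP L$. The directional derivatives of $f$ define a linear map
$$\delta:\C^7/L\longrightarrow\Sym^3L^*,\qquad e\longmapsto(\partial_ef)|_L,$$
from a space of dimension 5 to a space of dimension 4. The following description of $N_\ell$ is classical.

\begin{lemma}\label{l.delta}
If $\delta$ is surjective, then {\rm (1)} and {\rm (2)} hold, and
$$\sD_\ell=L^*\otimes\Ker\delta\ \subset\ L^*\otimes\C^7/L=T_\ell\Gr(2,7).$$
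\end{lemma}

\begin{proof}
The derivatives of $f$ have no common zero on $\ell$, which gives (1). The normal bundle sequence of $\ell\subset X\subset\BP^6$, twisted by $\sO(-1)$, is
$$0\to N_\ell(-1)\to(\C^7/L)\otimes\sO\stackrel{\delta}{\longrightarrow}\sO(3)\to0.$$
Hence $H^1(N_\ell(-1))=\Coker\delta=0$, and $H^0(N_\ell(-1))=\Ker\delta$ has dimension 1. So the summands of $N_\ell$ have nonnegative degrees adding up to 1, and the positive summand is $\sO(1)\otimes\Ker\delta$.
\end{proof}

\begin{proposition}\label{p.special}
In coordinates $(s,t,w,z_0,\ldots,z_3)$ on $\C^7$, let
$$f_0=z_0s^3+z_1s^2t+z_2st^2+z_3t^3-g(s,t,w),\qquad g=s^2w^2+tw^3+w^4,$$
and let $\ell_0=\{w=z_0=\cdots=z_3=0\}$. For the pair $(f_0,\ell_0)$, the map $\delta$ is surjective, and {\rm (3)} and {\rm (5)} hold.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.general}, assuming Proposition \ref{p.special}]
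Let $Q$ be the vector space of quartic forms. The variety $I=\{(f,\ell): f|_L=0\}$ is a vector bundle over $\Gr(2,7)$, so it is smooth and irreducible, of dimension $\dim Q+5$. Let $I^\circ\subset I$ be the Zariski open subset where $\delta$ is surjective. The derivative of the equation $f|_L=0$ along the Grassmannian is
$$L^*\otimes\C^7/L\longrightarrow\Sym^4L^*,\qquad\lambda\otimes e\longmapsto\lambda\,\delta(e).$$
It is surjective on $I^\circ$, so the projection $\pi:I^\circ\to Q$ is a submersion.

By Lemma \ref{l.delta}, (1) and (2) hold on $I^\circ$, and the distributions $\sD$ on the fibers of $\pi$ form an algebraic subbundle of $\Ker\rd\pi$. Brackets of vector fields tangent to the fibers can be computed fiberwise. Therefore (3), which reads $v_1\wedge\cdots\wedge v_5\neq0$, is a Zariski open condition on $I^\circ$. It implies (4) by Proposition \ref{p.point}. Likewise, the kernels $\Ker\rd\mu$ and $\Ker\rd\rho$ form algebraic line bundles on the universal line over $I^\circ$. By Lemma \ref{l.osc}, $\dim\Osc^4=5$ is the open condition $V\wedge F\wedge\ad_VF\wedge\cdots\wedge\ad_V^4F\neq0$ there. The projection of a $\BP^1$-bundle is open, so (5) is Zariski open on $I^\circ$ as well.

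Thus (1)--(5) hold on a Zariski open subset $I'\subset I^\circ$, which is nonempty by Proposition \ref{p.special}. It dominates $Q$, because $\pi$ is a submersion. As $\dim(I\setminus I')\leq\dim Q+4$, the fiber of $I\setminus I'$ over a general $f$ has dimension at most 4. The variety of lines on $X$ is locally cut out by five equations in a manifold of dimension 10, so each of its components has dimension at least 5 and meets $I'$.
\end{proof}

\subsection{Proof of Proposition \ref{p.special}}

Let $S_k$ be the space of forms of degree $k$ in $s,t$. Identify $z\in\C^4$ with $z_0s^3+z_1s^2t+z_2st^2+z_3t^3\in S_3$. The lines
$$w=sa+tb,\qquad z=sA+tB\qquad(a,b\in\C,\ A,B\in S_3)$$
form a chart of $\Gr(2,7)$ with coordinates $(a,b,A,B)$ and origin $\ell_0$. On this chart $L^*=S_1$ and $\C^7/L=\C\oplus S_3$, and the tangent vector $(\dot a,\dot b,\dot A,\dot B)$ is $s\otimes(\dot a,\dot A)+t\otimes(\dot b,\dot B)$. Put $G_k=(\partial_w^kg)(s,t,sa+tb)\in S_{4-k}$, so that
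\begin{equation}\label{e.G}
\partial_aG_k=sG_{k+1},\qquad\partial_bG_k=tG_{k+1}.
\end{equation}
A line in the chart lies on $\{f_0=0\}$ if and only if
\begin{equation}\label{e.lines}
sA+tB=G_0\quad\text{in }S_4.
\end{equation}
For such a line, $\delta(\dot w,\dot z)=\dot z-\dot wG_1$. This map is surjective, and its kernel is spanned by $(1,G_1)$.

\begin{proof}[Proof of {\rm (3)}]
By Lemma \ref{l.delta}, the vector fields
$$v_1=(1,0,G_1,0),\qquad v_2=(0,1,0,G_1)$$
on the chart restrict to a frame of $\sD$ on the submanifold \eqref{e.lines}. Their brackets can therefore be computed in the chart. For $q\in S_2$, write $\iota(q)=(0,0,-tq,sq)$; the linear map $\iota$ is injective. All coefficients depend on $a,b$ only, so \eqref{e.G} gives
$$v_3=\partial_av_2-\partial_bv_1=\iota(G_2),\qquad v_4=\partial_av_3=\iota(sG_3),\qquad v_5=\partial_bv_3=\iota(tG_3).$$
At $\ell_0$ we have $G_2=2s^2$ and $G_3=6t$. Hence
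$$v_3=2\iota(s^2),\qquad v_4=6\iota(st),\qquad v_5=6\iota(t^2),$$
and $v_1,\ldots,v_5$ are linearly independent at $\ell_0$.
\end{proof}

\begin{proof}[Proof of {\rm (5)}]
Take $P=[1:-1:0:\cdots:0]$ and put $\lambda=s+t$. The lines of the chart through $P$ are those with $(a,b,A,B)=(r,r,Z,Z)$. Such a line joins $P$ to $[0:1:r:Z]$, so $(r,Z)$ are affine coordinates on $\BP T_P\BP^6$. Equation \eqref{e.lines} becomes $\lambda Z=g(s,t,r\lambda)$. Thus $\sC_{(\ell_0,P)}$ is parametrized by
$$\gamma(r)=(1,\ r,\ r^2s^2\lambda+r^3t\lambda^2+r^4\lambda^3)\in\C\oplus\C\oplus S_3.$$
The cubics $s^2\lambda$, $t\lambda^2$, $\lambda^3$ vanish to different orders at $P$, so they are linearly independent. Hence $\dim\Osc^4=5$.
\end{proof}

\begin{remark}
The proof of (1)--(3) also applies to hypersurfaces of degree $d\geq4$ in $\BP^{d+2}$. There $\delta$ maps a space of dimension $d+1$ onto $S_{d-1}$, the normal bundle is $\sO(1)\oplus\sO^{\oplus(d-1)}$, and the lines form a family of dimension $d+1$. For
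$$f_0=\sum_{i=0}^{d-1}z_is^{d-1-i}t^i-s^{d-2}w^2-s^{d-4}tw^3,$$
the values of $v_3,v_4,v_5$ at $\ell_0$ are $2\iota(s^{d-2})$, $6\iota(s^{d-3}t)$, $6\iota(s^{d-4}t^2)$. So the growth vector for a general such hypersurface begins with $2,3,5$. Question 1.6 of \cite{HL} asks for the whole vector; we do not determine its later entries.
\end{remark}

\begin{thebibliography}{IKTY}

\bibitem[HL]{HL} J.-M. Hwang and Q. Li, Unbendable rational curves of Goursat type and Cartan type. J. Math. Pures Appl. \textbf{155} (2021), 1--31. arXiv:2102.07331.

\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves. Asian J. Math. \textbf{8} (2004), 51--63. arXiv:math/0304101.

\bibitem[HT]{HT} J.-M. Hwang and D. The, Symmetries of $(2,3,5)$-distributions and associated Legendrian cone structures. arXiv:2408.11459.

\bibitem[IKTY]{IKTY} G. Ishikawa, Y. Kitagawa, A. Tsuchida and W. Yukuno, Duality of $(2,3,5)$-distributions and Lagrangian cone structures. arXiv:1808.00149.

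\bibitem[Ko]{Ko} K. Kodaira, A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds. Ann. of Math. \textbf{75} (1962), 146--162.

\end{thebibliography}

\end{document}
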